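\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\DJg}{U_{h}^{DJ}(\g)}
\newcommand{\kzt}{A_{\g,t}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mod}{\text{-}Mod_{fr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bD}{\overline{\Delta}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The R-matrix and Drinfeld's equivalence for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie superalgebra $\g$ of type A-G has a Drinfeld-Jimbo quantization $\DJg$, and also a quasi-Hopf superalgebra $\kzt$ built from the KZ equations. Geer proved that their module categories are equivalent as braided tensor categories. His proof extends the Etingof-Kazhdan quantization to Lie superbialgebras and shows that it is functorial and compatible with doubles. In this paper we give a short direct proof, which uses no Lie superbialgebras, quantization functors, duals, doubles or Hopf pairings. We twist $\kzt$ once and read the generators of $\DJg$ off the resulting R-matrix. The quantum Serre-type relations then hold because their degrees are not roots.
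\end{abstract}

\maketitle

\section{Introduction}

Drinfeld \cite{D1,D2} attached two braided tensor categories to a complex semisimple Lie algebra, one coming from a quantum group and one from the Knizhnik-Zamolodchikov equations, and showed that they are equivalent. Both categories make sense for a Lie superalgebra $\g$ of type A-G with its distinguished Cartan matrix. They consist of modules over the following $\C[[h]]$-superalgebras:
\begin{enumerate}
\item the quasitriangular Hopf superalgebra $\DJg$, presented by generators and relations \cite{KT,Y};
\item the quasitriangular quasi-Hopf superalgebra $\kzt$, which is $U(\g)[[h]]$ with its undeformed product and coproduct and with the KZ associator.
\end{enumerate}
Write $X\Mod$ for the category of $X$-modules that are topologically free of finite rank over $\C[[h]]$. Our aim is a simpler proof of the following theorem of Geer.

\begin{thm}[\cite{G1}]\label{T:Intro}
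Let $\g$ be a Lie superalgebra of type A-G. Then $\DJg$ is isomorphic to a twist of $\kzt$. Consequently $\kzt\Mod$ and $\DJg\Mod$ are equivalent braided tensor categories.
\end{thm}

Drinfeld's argument rests on the vanishing of certain cohomology groups of $\g$, which fails for superalgebras. Kazhdan and Lusztig \cite{KL} gave another argument for Lie algebras, in which the generators are normalized by means of hypergeometric identities (see \cite{NT}). Geer follows Etingof and Kazhdan \cite{EK1,EK6}. He constructs three quantizations in the super setting and compares them, proving along the way that quantization is functorial and commutes with doubles. He then quantizes a Borel sub-superalgebra without Serre relations, obtains a bilinear form from self-duality, computes its kernel, and passes to the double. The extensions to other Cartan matrices \cite{G2}, to affine superalgebras \cite{EG} and to $\mathfrak{gl}(1|1)$ \cite{B} rest on the same theory. \v{S}evera \cite{S} has simplified the construction of a quantization functor, which leaves the task of identifying its value on $\g$ with $\DJg$.

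\vspace{10pt}

The proof given here takes place inside $U(\g)[[h]]$ and its tensor powers. The tensor product of two Verma-type modules gives a twist $J$ that removes the associator. We need a single fact about the twisted R-matrix $R$: when the first factor is a highest weight vector, $R$ acts by its Cartan part. After that, the main tool is the remark that the first nonzero coefficient of a skew-primitive power series lies in $\g$. It shows that $R$ is upper triangular. The components of $R$ along the simple roots then supply elements $E_i$, $F_i$ with exactly the Drinfeld-Jimbo coproducts. Each Serre-type expression in these elements is skew-primitive, and its degree does not occur in $\g$, so it vanishes. The resulting map $\DJg\to U(\g)[[h]]$ is bijective because it is so modulo $h$.

We quote the classical structure of $\g$ and $U(\g)$, including the Serre presentation, the existence of the KZ associator, and formal properties of braided categories and twists. No result of \cite{G1} or of Etingof-Kazhdan theory is assumed, and neither is the flatness of $\DJg$.

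Several ingredients are borrowed. Obtaining a twist from a tensor product of two coalgebras is the idea of \cite{KL,EK1}, and Proposition \ref{P:Highest} is a relative of the polarization of the R-matrix in \cite{EK1}. Modules induced from a parabolic subalgebra and from the opposite nilradical appear in this context in \cite{AT,S}. Taking matrix coefficients of an R-matrix as generators goes back to \cite{FRT}. Arguments with leading coefficients are standard in Drinfeld's work. The coproduct formulas of \S\ref{S:Serre} are of a well-known kind \cite{L,Y}, and we prove them for completeness. The contribution of this paper is the passage from the twist to $\DJg$ through the R-matrix, which we have not found in the literature.

\vspace{10pt}

The paper is arranged as follows. In \S\ref{S:Prelim} we fix conventions. In \S\ref{S:DJ} and \S\ref{S:KZ} we define $\DJg$ and $\kzt$. The twist is constructed in \S\ref{S:Twist}, the generators are found in \S\ref{S:R}, and the Serre-type relations are proved in \S\ref{S:Serre}. In \S\ref{S:Main} we deduce Theorem \ref{T:Intro}.

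\section{Preliminaries}\label{S:Prelim}

\subsection{Conventions}
We work over $\C$. All spaces and modules are $\Z_2$-graded and the sign rule is in force. Thus $[\,,]$ is the supercommutator, the flip is $\sigma(v\otimes w)=(-1)^{\bar v\bar w}w\otimes v$, and $\Delta^{op}=\sigma\Delta$. Subscripts such as $x_{13}$ or $x_{21}$ place the factors of a tensor in the indicated positions. Tensor products over $\C[[h]]$ are $h$-adically completed, and $\equiv$ means congruence modulo $h$ unless another modulus is given. We put $q=e^{h/2}$ and $q^x=e^{hx/2}$.

\subsection{Leading coefficients}
Let $\g$ be a Lie superalgebra, and let $U=U(\g)$ have its usual coproduct $\Delta_0$ and counit $\epsilon$. By the Poincar\'e-Birkhoff-Witt (PBW) theorem, the primitive elements of $U$ are the elements of $\g$. The \emph{leading coefficient} of a nonzero power series in $h$ is its first nonzero coefficient.

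\begin{lem}\label{L:Lead}
\begin{enumerate}
\item Let $\Delta:U[[h]]\to U^{\otimes2}[[h]]$ be $\C[[h]]$-linear with $\Delta\equiv\Delta_0$. If $x\neq0$ and $\Delta x=x\otimes a+b\otimes x$ with $a\equiv b\equiv1$, then the leading coefficient of $x$ lies in $\g$.
\item If $y\in U\otimes U$ and $(\Delta_0\otimes1)y=y_{13}+y_{23}$, then $y\in\g\otimes U$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the lowest power of $h$ in the equation says that the leading coefficient is primitive. In (2), write $y=\sum y_k\otimes u_k$ with the $u_k$ linearly independent. Then each $y_k$ is primitive.
\end{proof}

\section{Lie superalgebras of type A-G and their quantization}\label{S:DJ}

In this section we collect the classical facts that we need and define $\DJg$.

\subsection{The Lie superalgebra $\g$}\label{SS:g}
From now on $\g$ is one of $A(m,n)$, $B(m,n)$, $C(n)$, $D(m,n)$, $D(2,1;\alpha)$, $F(4)$, $G(3)$. We also allow $\mathfrak{gl}(m|n)$ and the simple Lie algebras. Fix a non-degenerate even supersymmetric invariant form $(\,,)$ on $\g$, and let $t\in\g\otimes\g$ be its inverse tensor. Fix a Cartan subalgebra $\h$ and the distinguished simple roots $\alpha_i$, $i\in I$, of which at most one is odd.

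Let $Q$ be the free abelian group on the $\alpha_i$. Write $\beta>0$ if $\beta$ is a nonzero sum of simple roots. An element of $Q$ has a parity $\bar\beta$ and defines a linear form on $\h$. The following facts are standard \cite{K}.

There is a grading $\g=\bigoplus_{\beta\in Q}\g_\beta$ in which $\g_\beta$ has weight $\beta$ and parity $\bar\beta$, and
$$\g_0=\h,\qquad \g_{\alpha_i}=\C e_i,\qquad \g_{-\alpha_i}=\C f_i,\qquad \g=\n_-\oplus\h\oplus\n_+ .$$
Here $\n_\pm=\bigoplus_{\beta>0}\g_{\pm\beta}$ is generated by the $e_i$, respectively the $f_i$. Put $\bo_-=\n_-\oplus\h$. The form pairs $\g_\beta$ with $\g_{-\beta}$, so $t=\sum_\beta t_\beta$ with $t_\beta\in\g_\beta\otimes\g_{-\beta}$. In particular $t_{\alpha_i}=\lambda_i\,e_i\otimes f_i$ with $\lambda_i\neq0$.

Let $\beta^\sharp\in\h$ be defined by $(\beta^\sharp,a)=\beta(a)$, and put $(\beta,\gamma)=\gamma(\beta^\sharp)$. The element $h_i=[e_i,f_i]$ is nonzero, and $\alpha_i^\sharp=d_ih_i$ with $d_i\neq0$. The Cartan matrix $a_{ij}=\alpha_j(h_i)$ satisfies $(\alpha_i,\alpha_j)=d_ia_{ij}$. We scale the generators so that $a_{ii}\in\{0,2\}$. If $a_{ii}=0$ then $\alpha_i$ is odd. If $a_{ii}=2$ and $j\neq i$, then $a_{ij}$ is a non-positive integer, which is even when $\alpha_i$ is odd. The Dynkin diagram is a tree.

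``Degree'' and ``homogeneous'' will always refer to $Q$. A power series has degree $\beta$ if all its coefficients do. Set
$$q_i=q^{d_i},\quad K_\beta=q^{\beta^\sharp},\quad K_i=K_{\alpha_i},\quad T=q^{t_0},\quad \chi(\beta,\gamma)=(-1)^{\bar\beta\bar\gamma}q^{(\beta,\gamma)}.$$
For $u\in U[[h]]$ of degree $\beta$ we have
\begin{equation}\label{E:Conj}
\begin{gathered}
K_\gamma u=q^{(\gamma,\beta)}uK_\gamma,\\
T^{-1}(u\otimes1)T=u\otimes K_\beta^{-1},\qquad T^{-1}(1\otimes u)T=K_\beta^{-1}\otimes u.
\end{gathered}
\end{equation}

\subsection{The Serre presentation}
For $u,v$ of degrees $\beta,\gamma$, write $\chi(u,v)=\chi(\beta,\gamma)$ and
$$(\ad_qu)v=[u,v]_q=uv-\chi(u,v)vu .$$
The \emph{Serre polynomials} in non-commuting variables $x_i$ of degree $\alpha_i$ are
\begin{align}
&x_m^2 &&\text{if } a_{mm}=0,\tag{S1}\\
&(\ad_qx_i)^{1-a_{ij}}x_j &&\text{if $i\neq j$, and $a_{ii}=2$ or $a_{ij}=0$},\tag{S2}\\
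&[x_m,[x_j,[x_m,x_k]_q]_q]_q &&\text{if $a_{mm}=0$ and } a_{mj}=-a_{mk}\neq0.\tag{S3}
\end{align}
In (S3) the indices $j,k$ are distinct neighbors of the odd node $m$. So $\alpha_j$ and $\alpha_k$ are even and $a_{jk}=0$. Write $P^0$ for the value of a Serre polynomial $P$ at $h=0$.

\begin{thm}[\cite{Y}, {\cite[\S3]{Z}}]\label{T:Serre}
The superalgebra $U$ is generated by the space $\h$ and the elements $e_i,f_i$, with defining relations
\begin{equation}\label{E:Cartan}
[a,a']=0,\qquad[a,e_i]=\alpha_i(a)e_i,\qquad[a,f_i]=-\alpha_i(a)f_i\qquad(a,a'\in\h),
\end{equation}
$[e_i,f_j]=\delta_{ij}h_i$, and $P^0(e)=P^0(f)=0$ for all Serre polynomials $P$.
\end{thm}

In type $A(n,n)$ the theorem is usually stated for $\mathfrak{sl}(n+1|n+1)$. One passes to $\mathfrak{psl}$ by dividing by the center, and to $\mathfrak{gl}$ by enlarging $\h$.

\begin{lem}\label{L:NotRoot}
If $\beta$ is the degree of a Serre polynomial, then $\g_\beta=\g_{-\beta}=0$.
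\end{lem}
\begin{proof}
If $\alpha_k$ occurs in $\beta>0$, then $\g_\beta$ is spanned by the brackets $[e_{i_1},[\dots,[e_{i_r},e_k]]]$ of degree $\beta$. For (S1), and for (S2) with $k=j$, there is one such bracket, and it is zero by Theorem \ref{T:Serre}. For (S3) there are three. One is zero by Theorem \ref{T:Serre}, and the other two contain $(\ad e_m)^2=\frac12\ad[e_m,e_m]=0$. The same argument applies to the $f_i$.
\end{proof}

\subsection{The superalgebra $\DJg$}\label{SS:DJ}
\begin{defn}[\cite{KT,Y}]\label{D:DJ}
$\DJg$ is the quotient of the $h$-adically completed free $\C[[h]]$-superalgebra on the space $\h$ and the elements $e_i,f_i$ by the closed ideal generated by the relations \eqref{E:Cartan},
\begin{equation}\label{E:EF}
[e_i,f_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
\end{equation}
and $P(e)=P(f)=0$ for all Serre polynomials $P$. Its counit vanishes on the generators, the elements of $\h$ are primitive, and
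\begin{equation}\label{E:Coprod}
\Delta e_i=e_i\otimes K_i+1\otimes e_i,\qquad\Delta f_i=f_i\otimes1+K_i^{-1}\otimes f_i .
\end{equation}
\end{defn}

Recall that a \emph{quasitriangular structure} is an even invertible element $R$ with
\begin{equation}\label{E:QT}
R\Delta(x)=\Delta^{op}(x)R,\qquad(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12}.
\end{equation}
We say that $R$ has \emph{standard form} if
$$R=T+\sum_{\beta>0}R_\beta,\qquad\text{with $R_\beta$ of bidegree $(\beta,-\beta)$ and } R_\beta\equiv0 .$$
The category $\DJg\Mod$ is braided by the universal R-matrix of \cite{KT,Y}. Written for the coproduct \eqref{E:Coprod}, this R-matrix is a product of $T$ and of $q$-exponentials in positive root vectors tensored with negative ones, and it has standard form. We use this only to know which braiding is meant, since we will prove that $\DJg$ has exactly one quasitriangular structure of standard form.

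\begin{rem}
Let us compare Definition \ref{D:DJ} with the list in \cite[\S3.3]{G1}, where the form is scaled so that $d_1=1$. For even $\alpha_i$, (S2) expands to the usual quantum Serre relation. For the odd root of $B(0,n)$ and its neighbor it expands to
$$x_m^3x_j-(q+q^{-1}-1)(x_m^2x_jx_m+x_mx_jx_m^2)+x_jx_m^3 .$$
Modulo $x_m^2$ and $[x_j,x_k]$, the polynomial (S3) equals
$$x_mx_jx_mx_k+x_mx_kx_mx_j+x_jx_mx_kx_m+x_kx_mx_jx_m-(\kappa+\kappa^{-1})x_mx_jx_kx_m,$$
where $\kappa=q^{(\alpha_m,\alpha_j)}=q^{\pm1}$. These are the relations listed there.

Two cases need a comment. In $D(2,n)$, $n\geq2$, the odd node has three neighbors and two pairs $\{j,k\}$ occur in (S3). Only one is displayed in \cite{G1}, but both belong to the presentation of $\g$. In type $A(n,n)$, independent generators $h_i$ would give $\mathfrak{sl}(n+1|n+1)$, which has no non-degenerate invariant form and hence no $t$. There the theorem must be read for $\mathfrak{psl}$ or for $\mathfrak{gl}$. Grading by $Q$ rather than by weights lets us treat both.
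\end{rem}

\section{The superalgebra $\kzt$ and its twists}\label{S:KZ}

In this section we recall Drinfeld's construction and the formal facts that go with it.

\subsection{The associator}
Let $\Phi(X,Y)$ be the KZ associator. It is the series in two non-commuting variables that relates the normalized solutions at $0$ and $1$ of
$$2\pi\sqrt{-1}\,w'=\Big(\frac Xz+\frac Y{z-1}\Big)w .$$
When $X$ and $Y$ commute the two solutions coincide, so
\begin{equation}\label{E:Comm}
\Phi(X,Y)=1\quad\text{if } XY=YX .
\end{equation}
Put $\Phi=\Phi(ht_{12},ht_{23})$.

\begin{thm}[\cite{D1,D2}]
$\kzt=(U[[h]],\Delta_0,\epsilon,\Phi,q^t)$ is a quasitriangular quasi-Hopf superalgebra.
\end{thm}

Drinfeld's proof of the pentagon and hexagon identities uses only the infinitesimal braid relations among the $t_{ij}$, so it covers superalgebras.

The \emph{Drinfeld category} $\M$ has all $\g$-modules as objects. Its morphisms are power series in $h$ whose coefficients are even $\g$-module maps. It is a braided tensor category. The associativity constraint $(V\otimes W)\otimes Z\to V\otimes(W\otimes Z)$ is the action of $\Phi$, and the braiding is $c_{V,W}=\sigma\circ q^t$. By Mac Lane's coherence theorem we may omit the associativity constraints when composing morphisms.

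In any braided tensor category, the tensor product of coalgebras $(N,\delta_N,\epsilon_N)$ and $(M,\delta_M,\epsilon_M)$ is a coalgebra with counit $\epsilon_N\otimes\epsilon_M$ and coproduct
\begin{equation}\label{E:TensorCoalg}
\delta_{N\otimes M}=(1\otimes c_{N,M}\otimes1)(\delta_N\otimes\delta_M).
\end{equation}
This follows from the naturality of the braiding and the hexagon axioms; see for example \cite[\S2]{S}.

\subsection{Twisting}\label{SS:Twisting}
Let $J\in U^{\otimes2}[[h]]$ be even, with $J\equiv1$ and $(\epsilon\otimes1)J=(1\otimes\epsilon)J=1$. The twist $(\kzt)_J$ is the superalgebra $U[[h]]$ with
\begin{equation}\label{E:Twisted}
\Delta=J^{-1}\Delta_0(\cdot)J,\qquad R=J_{21}^{-1}q^tJ,
\end{equation}
and a correspondingly modified associator \cite{D1}, \cite[XV.3]{Kas}. That associator is trivial precisely when
\begin{equation}\label{E:Twist}
\Phi\cdot(\Delta_0\otimes1)(J)\,J_{12}=(1\otimes\Delta_0)(J)\,J_{23}.
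\end{equation}
In this case $(\kzt)_J$ is a Hopf superalgebra and $R$ satisfies \eqref{E:QT}.

\section{The twist}\label{S:Twist}

In this section we solve \eqref{E:Twist} and compute the action of $R$ on highest weight vectors.

\subsection{Two coalgebras}
Consider the graded $\g$-modules
$$N=U/U\n_+,\qquad M=U/U\bo_-,\qquad C=N\otimes M,$$
and the vectors $1_N$, $1_M$ and $1_C=1_N\otimes1_M$ of degree zero. The map $U\to C$, $u\mapsto u1_C$, is an isomorphism. Indeed, for the PBW filtrations its associated graded map is the isomorphism $S(\g)\to S(\g/\n_+)\otimes S(\g/\bo_-)$ induced by $\g\cong\g/\n_+\oplus\g/\bo_-$.

For $V=N,M$, let $\delta_V:V\to V\otimes V$ and $\epsilon_V:V\to\C$ be the module maps with $\delta_V(1_V)=1_V\otimes1_V$ and $\epsilon_V(1_V)=1$.

\begin{lem}\label{L:Coalg}
$N$ and $M$ are coalgebras in $\M$, and $c_{N,N}\delta_N(1_N)=T(1_N\otimes1_N)$.
\end{lem}
\begin{proof}
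The counit axioms are clear. Coassociativity amounts to $\Phi\,1_V^{\otimes3}=1_V^{\otimes3}$. Every $t_\beta$ has a factor in $\bo_-$, so $t_{12}$ and $t_{23}$ kill $1_M^{\otimes3}$. This settles $V=M$.

For $\beta\neq0$ the tensor $t_\beta$ has a factor in $\n_+$, and $\n_+$ kills $U(\h)1_N$. Hence $t_{ij}$ acts on tensor powers of $U(\h)1_N$ as $(t_0)_{ij}$. These operators preserve those tensor powers and commute with each other. So \eqref{E:Comm} settles $V=N$, and the formula for the braiding follows as well.
\end{proof}

By \eqref{E:TensorCoalg}, $C$ is a coalgebra in $\M$. Since $C\otimes C$ is free over $U\otimes U$ on $1_C\otimes1_C$, there is a unique $J\in U^{\otimes2}[[h]]$ with
$$\delta_C(1_C)=J(1_C\otimes1_C).$$

\begin{prop}\label{P:J}
The element $J$ has total degree zero, and it satisfies $J\equiv1$, $(\epsilon\otimes1)J=(1\otimes\epsilon)J=1$ and \eqref{E:Twist}.
\end{prop}
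\begin{proof}
The maps $\delta_N$, $\delta_M$, the braiding and the associator all preserve degrees, so $J$ has degree zero. Modulo $h$ the braiding is $\sigma$ and the associator is trivial, so $J\equiv1$. Finally $\delta_C(u1_C)=\Delta_0(u)J(1_C\otimes1_C)$ for $u\in U$. Thus the counit and coassociativity axioms of $C$, evaluated on $1_C$, are the remaining identities.
\end{proof}

Let $H=(\kzt)_J$, with $\Delta$ and $R$ as in \eqref{E:Twisted}. Then $\Delta\equiv\Delta_0$ and $R\equiv1$. Because $J$ has degree zero, $\Delta$ preserves degrees, $R$ has total degree zero, and the elements of $\h$ are primitive for $\Delta$.

\subsection{The R-matrix on highest weight vectors}

\begin{prop}\label{P:Highest}
$R-T\in(U\n_+\otimes U)[[h]]$.
\end{prop}
\begin{proof}
Let $\pi=1\otimes\epsilon_M:C\to N$, so that $\pi(1_C)=1_N$. By \eqref{E:TensorCoalg}, the counit axiom for $M$ and the naturality of the braiding,
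\begin{equation}\label{E:Pi}
(\pi\otimes1_{})\,\delta_C=\delta_N\otimes1,\qquad(1\otimes\pi)\,\delta_C=(1\otimes c_{N,M})(\delta_N\otimes1).
\end{equation}
For $a\in U(\h)$ let $\rho_a$ be the endomorphism of the $\g$-module $N$ with $\rho_a(1_N)=a1_N$. Write $T=\sum a\otimes b$, an $h$-adically convergent sum. Lemma \ref{L:Coalg} gives $c_{N,N}\delta_N=\sum(\rho_a\otimes\rho_b)\delta_N$. Using \eqref{E:Pi}, the hexagon axiom and naturality, we find
\begin{align*}
c_{N,C}\,(\pi\otimes1)\,\delta_C&=(1\otimes c_{N,M})(c_{N,N}\delta_N\otimes1)\\
&=\sum(\rho_a\otimes1\otimes\rho_b)(1\otimes c_{N,M})(\delta_N\otimes1)\\
&=\sum\big((\rho_a\otimes1)\otimes\rho_b\big)(1\otimes\pi)\,\delta_C .
\end{align*}
Evaluate both ends on $1_C$. The left side gives $\sigma\big(q^tJ(1_N\otimes1_C)\big)$. On the right, $\rho_a\otimes1$ and $\rho_b$ commute with the action of $U$, and $(\rho_a\otimes1)1_C=a1_C$ because $\h$ kills $1_M$. So the right side gives $JT(1_C\otimes1_N)$. Applying $\sigma$, we obtain
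$$q^tJ(1_N\otimes1_C)=J_{21}T(1_N\otimes1_C).$$
Thus $R-T$ kills $1_N\otimes1_C$, whose annihilator in $U\otimes U$ is $U\n_+\otimes U$.
\end{proof}

The modules $N$ and $M$, and the associator, play no further part.

\section{The R-matrix and the generators}\label{S:R}

In this section we determine the shape of $R$ and extract the Drinfeld-Jimbo generators from it.

\subsection{The shape of $R$}

\begin{prop}\label{P:Standard}
$R$ has standard form, with $R_\beta\equiv ht_\beta \bmod h^2$ for $\beta>0$. It is the only quasitriangular structure of standard form on $H$.
\end{prop}
\begin{proof}
Write $R=T+X+Y$, where $X$ is the sum of the components of $R$ of bidegree $(\beta,-\beta)$ with $\beta>0$. Then $X\equiv Y\equiv0$, and $Y$ only has components with $\beta\not>0$. Suppose that $Y\neq0$, with lowest term $h^ny$.

In the identity $(\Delta\otimes1)R=R_{13}R_{23}$, keep the terms whose third factor has degree $-\beta$ with $\beta\not>0$. On the left this leaves $T_{13}T_{23}+(\Delta\otimes1)Y$. On the right, the product $(T+X)_{13}(T+X)_{23}$ contributes only $T_{13}T_{23}$, and the terms involving $Y$ contribute $h^n(y_{13}+y_{23})$ modulo $h^{n+1}$. So $y\in\g\otimes U$ by Lemma \ref{L:Lead}(2).

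The left ideal $U\n_+$ is graded, so Proposition \ref{P:Highest} gives $y\in U\n_+\otimes U$. By PBW we have $\g\cap U\n_+=\n_+$, and therefore $y\in\n_+\otimes U$. But $y$ has no component with $\beta>0$. This contradiction shows that $Y=0$.

Next let $r$ be the coefficient of $h$ in $R$. From $R_{21}R=J^{-1}e^{ht}J$ we get $r+r_{21}=t$. For $\beta>0$ the tensor $r_{21}$ has no component of bidegree $(\beta,-\beta)$, so that component of $r$ is $t_\beta$.

Finally, let $R'\neq R$ be another quasitriangular structure of standard form, and let $z$ be the leading coefficient of $R'-R$. The second identity in \eqref{E:QT} and Lemma \ref{L:Lead}(2) give $z\in\g\otimes U$, hence $z\in\n_+\otimes U$ by degrees. The first identity shows that $z$ commutes with $\Delta_0(\g)$. So the smallest subspace $\mathfrak a\subset\n_+$ with $z\in\mathfrak a\otimes U$ is an ideal of $\g$. Its orthogonal complement is an ideal containing $\h$. It therefore contains every $e_i$ and $f_i$, and equals $\g$. Thus $\mathfrak a=0$ and $z=0$, a contradiction.
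\end{proof}

\subsection{The generators}

\begin{prop}\label{P:Gen}
There are elements $E_i\equiv e_i$ and $F_i\equiv f_i$ of $H$, of degrees $\alpha_i$ and $-\alpha_i$, which satisfy \eqref{E:Cartan}, \eqref{E:EF} and \eqref{E:Coprod} in place of $e_i$ and $f_i$.
\end{prop}
\begin{proof}
Put $\Theta=T^{-1}R=1+\sum_{\beta>0}\Theta_\beta$ and $\theta=\Theta_{\alpha_i}$. By Proposition \ref{P:Standard},
$$\theta\equiv h\lambda_i\,e_i\otimes f_i \mod h^2 .$$
The last two identities in \eqref{E:QT} become
$$(\Delta\otimes1)\Theta=T_{23}^{-1}\Theta_{13}T_{23}\,\Theta_{23},\qquad(1\otimes\Delta)\Theta=T_{12}^{-1}\Theta_{13}T_{12}\,\Theta_{12}.$$
In the first, take the terms whose third factor has degree $-\alpha_i$. In the second, take those whose first factor has degree $\alpha_i$. Since $\alpha_i$ is not a sum of two positive elements of $Q$, formula \eqref{E:Conj} gives
\begin{equation}\label{E:Theta}
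(\Delta\otimes1)\theta=\theta_{13}(1\otimes K_i\otimes1)+\theta_{23},\qquad
(1\otimes\Delta)\theta=(1\otimes K_i^{-1}\otimes1)\theta_{13}+\theta_{12}.
\end{equation}
Choose linear forms $\ell,\ell'$ on $U$ with $\ell(f_i)=\ell'(e_i)=1$, and extend them to $U[[h]]$. Write $\theta=h\lambda_i\sum u\otimes v$ and set
$$E_i=\sum u\,\ell(v),\qquad F_i=\sum\ell'(u)\,v .$$
These elements have the required degrees and reductions, and their degrees give \eqref{E:Cartan}. Applying $\ell$ to the third factor of the first identity in \eqref{E:Theta}, and $\ell'$ to the first factor of the second, gives \eqref{E:Coprod}.

Now let $x=[E_i,F_j]$. By \eqref{E:Conj}, $E_i\otimes K_i$ supercommutes with $K_j^{-1}\otimes F_j$. Hence
$$\Delta x=x\otimes K_i+K_j^{-1}\otimes x .$$
If $i\neq j$ then $\g_{\alpha_i-\alpha_j}=0$, so $x=0$ by Lemma \ref{L:Lead}(1).

If $i=j$ then $\Delta x$ has bidegree $(0,0)$ and commutes with $T$. The component of bidegree $(0,0)$ in $R\Delta(x)=\Delta^{op}(x)R$ therefore reads $\Delta x=\Delta^{op}x$. This says that
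$$x\otimes w=w\otimes x,\qquad\text{where } w=\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}} .$$
Both $x$ and $w$ are congruent to $h_i\neq0$. Applying to the second factor a linear form that takes the value $1$ on $h_i$, we get $x=\mu_iw$ with $\mu_i\in1+h\C[[h]]$. Replacing $F_i$ by $\mu_i^{-1}F_i$ gives \eqref{E:EF} and preserves everything else.
\end{proof}

\section{The quantum Serre-type relations}\label{S:Serre}

In this section we check that the Serre polynomials in the $E_i$ and in the $F_i$ are skew-primitive, and conclude that they vanish.

For homogeneous $u,v\in H$, with $v$ of degree $\gamma$, put
$$u\boxtimes v=(1\otimes u)(v\otimes K_\gamma),\qquad\bD v=\Delta v-v\boxtimes1-1\boxtimes v .$$
Then $\Delta E_i=E_i\boxtimes1+1\boxtimes E_i$, and \eqref{E:Conj} gives
$$(u\boxtimes v)(u'\boxtimes v')=\chi(v,u')\,uu'\boxtimes vv' .$$
We have $\Delta[E_i,v]_q=[\Delta E_i,\Delta v]_q$, where the bracket on the right uses total degrees. The product rule yields
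\begin{multline}\label{E:Ad}
[\Delta E_i,u\boxtimes v]_q=\big(E_iu-\chi(E_i,u)\chi(E_i,v)^2\,uE_i\big)\boxtimes v\\
+\chi(E_i,u)\,u\boxtimes[E_i,v]_q .
\end{multline}
Applying this to $v\boxtimes1$ and $1\boxtimes v$, we get
\begin{equation}\label{E:AdBar}
\bD[E_i,v]_q=\big(1-\chi(E_i,v)^2\big)E_i\boxtimes v+[\Delta E_i,\bD v]_q .
\end{equation}

\begin{prop}\label{P:Serre}
$P(E)=P(F)=0$ for every Serre polynomial $P$.
\end{prop}
\begin{proof}
Let $\beta$ be the degree of $P$. If $\bD P(E)=0$, then
$$\Delta P(E)=P(E)\otimes K_\beta+1\otimes P(E).$$
By Lemma \ref{L:Lead}(1), a leading coefficient of $P(E)$ would lie in $\g_\beta$, which is zero by Lemma \ref{L:NotRoot}. So it is enough to show that $\bD P(E)=0$. We take the three types in order.

\emph{Type} (S1). Here $\chi(E_m,E_m)=-1$, so $\bD(E_m^2)=(1+\chi(E_m,E_m))E_m\boxtimes E_m=0$.

\emph{Type} (S2). Put $y_n=(\ad_qE_i)^nE_j$, $p=\chi(E_i,E_i)$ and $\xi=\chi(E_i,E_j)^2=q^{2d_ia_{ij}}$. By \eqref{E:Ad},
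$$[\Delta E_i,E_i^s\boxtimes y_l]_q=(1-p^{s+2l}\xi)\,E_i^{s+1}\boxtimes y_l+p^s\,E_i^s\boxtimes y_{l+1}.$$
The Gaussian binomial coefficients satisfy
$$\binom{n+1}{s}_{\!p}=p^s\binom ns_{\!p}+\binom n{s-1}_{\!p}=\binom ns_{\!p}+p^{n+1-s}\binom n{s-1}_{\!p},$$
so induction on $n$ gives
$$\Delta y_n=y_n\boxtimes1+\sum_{s=0}^n\binom ns_{\!p}\prod_{l=n-s}^{n-1}(1-p^l\xi)\;E_i^s\boxtimes y_{n-s}.$$
For $n=1-a_{ij}$, every term with $s\geq1$ contains the factor $1-p^{-a_{ij}}\xi$. This factor is zero if $a_{ij}=0$. It is also zero if $a_{ii}=2$, because then $p=\pm q^{2d_i}$ and the minus sign occurs only when $a_{ij}$ is even. Hence $\bD y_{1-a_{ij}}=0$.

\emph{Type} (S3). We now know that $E_m^2=0$ and $[E_j,E_k]_q=0$. Put $\kappa=\chi(E_m,E_j)$, so that $\chi(E_m,E_k)=\kappa^{-1}$ and $\chi(E_j,E_k)=1$. Let
$$y=E_mE_k-\kappa^{-1}E_kE_m,\qquad z=E_jE_m-\kappa E_mE_j,\qquad x=[E_j,y]_q .$$
Then $y=[E_m,E_k]_q$ and $P(E)=[E_m,x]_q$. From \eqref{E:AdBar} and \eqref{E:Ad},
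$$\bD y=(1-\kappa^{-2})E_m\boxtimes E_k,\qquad
\bD x=(1-\kappa^2)E_j\boxtimes y+(1-\kappa^{-2})z\boxtimes E_k .$$
Since $E_m^2=0$, we have $[E_m,y]_q=E_my+\kappa^{-1}yE_m=0$ and $E_mz+\kappa^{-1}zE_m=0$. So \eqref{E:Ad} gives
$$[\Delta E_m,E_j\boxtimes y]_q=-\kappa^{-1}z\boxtimes y,\qquad[\Delta E_m,z\boxtimes E_k]_q=-\kappa\,z\boxtimes y .$$
As $\chi(E_m,x)=-1$, formula \eqref{E:AdBar} now shows that
$$\bD P(E)=-\big(\kappa^{-1}(1-\kappa^2)+\kappa(1-\kappa^{-2})\big)z\boxtimes y=0 .$$

For the $F_i$, note that $\Delta^{op}F_i=F_i\otimes K_{-\alpha_i}+1\otimes F_i$ and $\chi(-\beta,-\gamma)=\chi(\beta,\gamma)$. So the whole argument applies with $F_i$, $-\alpha_i$, $\Delta^{op}$ in place of $E_i$, $\alpha_i$, $\Delta$.
\end{proof}

\section{The theorem of Drinfeld and Geer}\label{S:Main}

We now assemble the pieces. The two theorems of this section together are Theorem \ref{T:Intro}.

\subsection{The isomorphism}

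\begin{thm}\label{T:Iso}
There is an isomorphism of quasitriangular Hopf superalgebras
$$\varphi:\DJg\to(\kzt)_J$$
which is the identity on $\h$ and sends $e_i$ to $E_i$ and $f_i$ to $F_i$.
\end{thm}
\begin{proof}
By Propositions \ref{P:Gen} and \ref{P:Serre}, these assignments define a homomorphism of superalgebras $\varphi:\DJg\to H=U[[h]]$. Modulo $h$ the relations of Definition \ref{D:DJ} are those of Theorem \ref{T:Serre}, so $\varphi$ is an isomorphism modulo $h$. Both sides are $h$-adically complete and separated, so $\varphi$ is surjective.

If $\varphi(x)=0$, then $x=hx'$ for some $x'$, and $\varphi(x')=0$ because $H$ has no $h$-torsion. Repeating this gives $x\in\bigcap_nh^n\DJg=0$. So $\varphi$ is injective.

The map $\varphi$ respects the coproduct and counit on generators, and is therefore an isomorphism of Hopf superalgebras. It preserves degrees and fixes $\h$, so it preserves standard form. By Proposition \ref{P:Standard}, $\DJg$ has exactly one quasitriangular structure of standard form, namely the preimage of $R$. Hence $\varphi\otimes\varphi$ carries the universal R-matrix of \S\ref{SS:DJ} to $R$.
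\end{proof}

\subsection{Main theorem}

\begin{thm}\label{T:Main}
For every Lie superalgebra $\g$ of type A-G, there is an equivalence of braided tensor categories $\kzt\Mod\to\DJg\Mod$.
\end{thm}
\begin{proof}
For a module $V$ over $\kzt$, let $\varphi^*V$ be the same $\C[[h]]$-module with $\DJg$ acting through $\varphi$. By Theorem \ref{T:Iso}, $\varphi^*$ is an isomorphism between the two categories. Since $J\Delta(x)=\Delta_0(x)J$, the action of $J$ is a natural isomorphism
$$\varphi^*V\otimes\varphi^*W\to\varphi^*(V\otimes W).$$
It is compatible with the unit object because $(\epsilon\otimes1)J=(1\otimes\epsilon)J=1$. It is compatible with the associativity constraints by \eqref{E:Twist}, and with the braidings because $J_{21}R=q^tJ$.
\end{proof}

\begin{rem}
The proof shows in passing that $\DJg$ is topologically free, that \eqref{E:Coprod} defines a coproduct on it, and that it is quasitriangular. The only analytic input is the existence of $\Phi$, and any Drinfeld associator satisfying \eqref{E:Comm} would serve equally well.
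\end{rem}

\begin{thebibliography}{EK6}

\bibitem[AT]{AT} A. Appel and V. Toledano Laredo, \emph{A 2-categorical extension of Etingof-Kazhdan quantisation}, Selecta Math. \textbf{24} (2018); arXiv:1610.09744.

\bibitem[B]{B} A. Babichenko, \emph{The Drinfeld-Kohno theorem for the superalgebra $\mathfrak{gl}(1|1)$}, arXiv:2003.04588.

\bibitem[D1]{D1} V. G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990), 1419--1457.

\bibitem[D2]{D2} V. G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem[EG]{EG} B. Enriquez and N. Geer, \emph{Compatibility of quantization functors of Lie bialgebras with duality and doubling operations}, Selecta Math. \textbf{15} (2009); arXiv:0707.2337.

\bibitem[EK1]{EK1} P. Etingof and D. Kazhdan, \emph{Quantization of Lie bialgebras, I}, Selecta Math. \textbf{2} (1996), 1--41.

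\bibitem[EK6]{EK6} P. Etingof and D. Kazhdan, \emph{Quantization of Lie bialgebras, part VI: quantization of generalized Kac-Moody algebras}, Transform. Groups \textbf{13} (2008); arXiv:math/0004042.

\bibitem[FRT]{FRT} L. D. Faddeev, N. Yu. Reshetikhin and L. A. Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. \textbf{1} (1990), 193--225.

\bibitem[G1]{G1} N. Geer, \emph{Etingof-Kazhdan quantization of Lie superbialgebras}, Adv. Math. \textbf{207} (2006); arXiv:math/0409563.

\bibitem[G2]{G2} N. Geer, \emph{Some remarks on quantized Lie superalgebras of classical type}, J. Algebra \textbf{314} (2007); arXiv:math/0508440.

\bibitem[K]{K} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem[Kas]{Kas} C. Kassel, \emph{Quantum groups}, Graduate Texts in Mathematics 155, Springer, 1995.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Tensor structures arising from affine Lie algebras, III, IV}, J. Amer. Math. Soc. \textbf{7} (1994), 335--381, 383--453.

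\bibitem[KT]{KT} S. M. Khoroshkin and V. N. Tolstoy, \emph{Universal $R$-matrix for quantized (super)algebras}, Comm. Math. Phys. \textbf{141} (1991), 599--617.

\bibitem[L]{L} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Notes on the Kazhdan-Lusztig theorem on equivalence of the Drinfeld category and the category of $U_q\g$-modules}, Algebr. Represent. Theory \textbf{14} (2011); arXiv:0711.4302.

\bibitem[S]{S} P. \v{S}evera, \emph{Quantization of Lie bialgebras revisited}, Selecta Math. \textbf{22} (2016); arXiv:1401.6164.

\bibitem[Y]{Y} H. Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 15--87.

\bibitem[Z]{Z} R. B. Zhang, \emph{Serre presentations of Lie superalgebras}, in: Advances in Lie superalgebras, Springer INdAM Series 7, 2014; arXiv:1101.3114.

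\end{thebibliography}

\end{document}
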